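\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tits}{{}^2F_4(2)'}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Class Sizes of $\pi$-Elements and Abelian Hall Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\pi$-class size frequency function of a finite group records the sizes
of the conjugacy classes of its $\pi$-elements, with multiplicities.
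We prove that it does not determine whether the Hall $\pi$-subgroups are
abelian, even if the order of the group is given. This answers a question
of Sotomayor. In particular, the Tits group has the same class sizes of
$3$-elements as a group whose Sylow $3$-subgroups have order three.
We also show that a soluble and an insoluble group can have the same class
sizes outside an arbitrarily small proportion of their elements.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group and let $\pi$ be a set of primes. For a positive
integer $n$, denote by $w^G_\pi(n)$ the number of conjugacy classes of
$\pi$-elements of $G$ which have size $n$. Following \cite{S}, we call
$w^G_\pi$ the \emph{$\pi$-class size frequency function} of $G$.

If $\pi$ contains every prime divisor of $|G|$, this function gives the
order of $G$ and shows at once whether $G$ is abelian. For smaller $\pi$ it
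need not even give the order of a Hall $\pi$-subgroup. For example, in both
$S_4$ and $\AGL_1(9)$ the nontrivial $3$-elements form a single class of size
$8$, although the Sylow $3$-subgroups have orders $3$ and $9$.

Sotomayor \cite{S} asked whether commutativity can nevertheless be
recovered:
\begin{quote}
\emph{Suppose that $w^G_\pi=w^H_\pi$ and that $G$ has abelian Hall
$\pi$-subgroups. Must $H$ have abelian Hall $\pi$-subgroups?}
\end{quote}
Our main result, Theorem~\ref{thm:main}, is that the answer is negative,
even for groups of the same order.

Much is known in the positive direction. If a Sylow $p$-subgroup is abelian,
then every $p$-element has class size prime to $p$. The converse is due to
Camina and Herzog \cite{CH} for $p=2$, and to Navarro and Tiep \cite{NT} for
$p>5$. Navarro, Solomon and Tiep \cite{NST} showed that, for $p=3$ and $p=5$,
it can fail only in the presence of a composition factor among
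\begin{equation}\label{eq:list}
Ru,\qquad J_4,\qquad Th,\qquad {}^2F_4(q)'\ \text{ with }9\nmid q+1.
\end{equation}
The passage from Sylow to Hall subgroups was made in \cite{BFM}. From these
results Sotomayor deduced that the answer is affirmative unless $\pi$
contains $3$ or $5$ and $H$ has a composition factor in \eqref{eq:list}.
Whether such a factor can occur is left open in the last remark of \cite{S}.
The exceptions in \cite{NT,NST} do not decide this, since one still needs a
second group, with abelian Sylow subgroups, having exactly the same class
sizes. We construct one for the Tits group $\Tits$. It is a split extension
of an elementary abelian group of order $2^{13}$ by $\PSL_2(25)$.

The question belongs to a longer line of work on class sizes with
multiplicities. Cossey, Hawkes and Mann \cite{CHM} proved that they determine
nilpotency, and Mattarei \cite{M} gave a criterion in these terms for a Sylow
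subgroup to be a direct factor. The main theorem of \cite{S} says that
$w^G_\pi$ detects a hypercentral Hall $\pi$-subgroup. On the other hand,
Navarro \cite{N} showed that the \emph{set} of class sizes does not determine
solubility. The same problem with multiplicities, posed in \cite{CC}, is
still open as far as we know, and we do not solve it. In the last section we
deduce from a theorem of Piwek \cite{Pi} that an approximate version of it has
a negative answer.

\section{Basic definitions}\label{sec:basic}

All groups are finite, apart from the lattices of
Section~\ref{sec:abelian}. The conjugacy class of $g\in G$ is denoted by
$g^G$, its centralizer by $C_G(g)$, and its order by $o(g)$.

\begin{definition}
The \emph{$\pi$-class polynomial} of $G$ is the Dirichlet polynomial
\[
\Phi_\pi(G)=\sum_{n\ge1}w^G_\pi(n)\,n^{-s}.
\]
For $\pi=\{p\}$ we write $\Phi_p(G)$.
\end{definition}

Thus $w^G_\pi=w^H_\pi$ if and only if $\Phi_\pi(G)=\Phi_\pi(H)$. The classes
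of $\pi$-elements of a direct product are the products of such classes in
the factors, whence
\begin{equation}\label{eq:product}
\Phi_\pi(G_1\times G_2)=\Phi_\pi(G_1)\,\Phi_\pi(G_2).
\end{equation}
The nontrivial $3$-elements of $S_4$ are the eight $3$-cycles, and those of
$\AGL_1(9)=\F_9\rtimes\F_9^\times$ are the eight nonzero translations. In each
case they are all conjugate, so
\begin{equation}\label{eq:small}
\Phi_3(S_4)=\Phi_3(\AGL_1(9))=1+8^{-s}.
\end{equation}

We shall use the following facts about the Tits group $T=\Tits$, taken from
\cite{Atlas}. Its order is
\[
17971200=2^{11}\cdot3^3\cdot5^2\cdot13,
\]
and it has a single class of nontrivial $3$-elements, with centralizers of
order $108$. It contains $\PSL_3(3)$, so its Sylow $3$-subgroups are
nonabelian of order $27$. In particular,
\begin{equation}\label{eq:tits}
\Phi_3(T)=1+166400^{-s},\qquad 166400=2^9\cdot5^2\cdot13.
\end{equation}

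If a group $B$ acts on an additive abelian group $V$, we write the elements
of $V\rtimes B$ as pairs, with product $(u,c)(v,b)=(u+cv,cb)$. For $b\in B$ we
put $[V,b]=(b-1)V$, so that $|[V,b]|=|V:C_V(b)|$.

\section{On the class sizes of a split extension}\label{sec:split}

Both of our constructions rest on the following standard computation. Note
that $C_B(b)$ acts on $V/[V,b]$, and that $b$ acts trivially on it.

\begin{proposition}\label{prop:split}
Let $X=V\rtimes B$ and $g=(v,b)\in X$. If $S$ is the stabilizer in $C_B(b)$ of
the coset $v+[V,b]$, then
\[
|g^X|=|[V,b]|\cdot|B:S|.
\]
\end{proposition}

\begin{proof}
An element $(u,c)$ commutes with $g$ if and only if $c\in C_B(b)$ and
$cv-v=(b-1)u$. For a given $c\in C_B(b)$, this equation has a solution $u$
exactly when $c\in S$, and it then has $|C_V(b)|$ solutions. Hence
$|C_X(g)|=|C_V(b)|\,|S|$.
\end{proof}

\begin{corollary}\label{cor:single}
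Suppose that the prime $p$ does not divide $|V|$, and that the nontrivial
$p$-elements of $B$ form a single class $y^B$. Then
\[
\Phi_p(V\rtimes B)=1+\big(|[V,y]|\cdot|y^B|\big)^{-s}.
\]
\end{corollary}

\begin{proof}
Since $B$ contains a Sylow $p$-subgroup of $V\rtimes B$, every nontrivial
$p$-element is conjugate to $(0,y)$. Apply Proposition~\ref{prop:split}, in
which now $S=C_B(y)$.
\end{proof}

\section{The Recognition Problem. Abelian Hall Subgroups}\label{sec:abelian}

Throughout this section $F=\F_{25}$ and $L=\PSL_2(25)$, so that
$|L|=7800=2^3\cdot3\cdot5^2\cdot13$. Fix $\omega\in F^\times$ of order $3$, and
let $y\in L$ be the image of ${\rm diag}(\omega,\omega^{-1})$. Then
$\langle y\rangle$ is a Sylow $3$-subgroup of $L$, and $y$ is inverted by the
image of
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
The centralizer of $y$ is the image of the diagonal subgroup of $\SL_2(25)$,
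which has order $12$. Therefore
\begin{equation}\label{eq:L}
\Phi_3(L)=1+650^{-s}.
\end{equation}
Since $166400=2^8\cdot650$, comparison with \eqref{eq:tits} shows which module
is needed. We obtain it from an eigenspace of Paley's conference matrix of
order $26$ (see \cite{Pa}).

\begin{lemma}\label{lem:module}
There is an $\F_2L$-module $V$ of dimension $13$ with $|[V,y]|=2^8$.
\end{lemma}

\begin{proof}
Let $\rho$ be the quadratic character of $F$, with $\rho(0)=0$, and note that
$\rho(-1)=\rho(\omega)=1$. Let $M$ be the group of functions
$f\colon F^2\setminus\{0\}\to\Z$ such that $f(tu)=\rho(t)f(u)$ for all
$t\in F^\times$. The set
\[
R=\{(1,t):t\in F\}\cup\{(0,1)\}
\]
represents the lines of $F^2$, and restriction to $R$ identifies $M$ with
$\Z^{26}$. The rule $(gf)(u)=f(g^{-1}u)$ defines an action of $\SL_2(25)$ on
$M$, which factors through $L$ because $\rho(-1)=1$.

Define $C\colon M\to M$ by
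\[
(Cf)(u)=\sum_{v\in R}\rho(\det(u,v))\,f(v).
\]
Each summand depends only on the line spanned by $v$. As the determinant is
invariant under $\SL_2(25)$, it follows that $C$ commutes with $L$.

We claim that $C^2=25$. For $u,w\in R$, the $(u,w)$ entry of $C^2$ is
\[
\sum_{v\in R}\rho\big(\det(u,v)\det(v,w)\big).
\]
If $w=u$, every term with $v\ne u$ equals $\rho(-1)=1$, and the sum is $25$.
If $w\ne u$, the nonzero terms come from the lines spanned by $u+tw$ with
$t\in F^\times$, and the sum is
$\sum_{t\ne0}\rho\big(t\det(u,w)^2\big)=0$. This proves the claim.

Next we compute three traces on $M$. The diagonal entries of $C$ vanish, so
$\tr(C)=0$. The element $y$ fixes exactly two lines, with eigenvalues
$\omega^{\pm1}$, so $\tr(y)=2$. Finally,
\[
\tr(yC)=\sum_{u\in R}\rho\big(\det(y^{-1}u,u)\big)
=\sum_{t\in F}\rho\big((\omega^{-1}-\omega)t\big)=0.
\]

Let $\Lambda=\{f\in M:Cf=5f\}$, an $L$-invariant lattice. The operator
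$(C+5)/10$ is an $L$-equivariant projection of $\Q\otimes M$ onto
$\Q\otimes\Lambda$. Hence
\[
{\rm rank}\,\Lambda=\frac{0+5\cdot26}{10}=13,\qquad
\tr\big(y|_\Lambda\big)=\frac{0+5\cdot2}{10}=1.
\]
Since $y^2$ is conjugate to $y$, the idempotent $e=(1+y+y^2)/3$ has trace
$(13+1+1)/3=5$ on $\Z_{(2)}\otimes\Lambda$, where $\Z_{(2)}$ is the
localization of $\Z$ at $2$. So the images of $e$ and $1-e$ are free direct
summands of ranks $5$ and $8$. For $V=\Lambda/2\Lambda$ we conclude that
$C_V(y)=eV$ has dimension $5$, and therefore $[V,y]$ has dimension $8$.
\end{proof}

\begin{corollary}\label{cor:partner}
The group $G_0=V\rtimes L$, of order $2^{16}\cdot3\cdot5^2\cdot13$, satisfies
$\Phi_3(G_0)=\Phi_3(T)$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:single}, equation \eqref{eq:L} and
Lemma~\ref{lem:module}, the nontrivial $3$-elements of $G_0$ form one class,
of size $2^8\cdot650=166400$. Now use \eqref{eq:tits}.
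\end{proof}

This already answers the question. Using \eqref{eq:small}, we can also make
the two orders agree.

\begin{theorem}\label{thm:main}
Let $\pi$ be a set of primes which contains $3$ and none of $2$, $5$, $13$.
There are groups $G$ and $H$ such that:
\begin{itemize}
\item[(a)] $|G|=|H|$ and $w^G_\pi=w^H_\pi$;
\item[(b)] $G$ has elementary abelian Hall $\pi$-subgroups;
\item[(c)] $H$ has Hall $\pi$-subgroups, all of them nonabelian, and $\Tits$
is a composition factor of $H$.
\end{itemize}
\end{theorem}

\begin{proof}
Take
\[
G=G_0\times\AGL_1(9)\times\AGL_1(9),\qquad
H=T\times S_4\times S_4\times\Z/32\Z.
\]
Both groups have order $2^{22}\cdot3^5\cdot5^2\cdot13$. By the choice of $\pi$,
their $\pi$-elements are their $3$-elements, and their Hall $\pi$-subgroups are
their Sylow $3$-subgroups. From \eqref{eq:product}, \eqref{eq:small} and
Corollary~\ref{cor:partner} we get
\[
\Phi_3(G)=(1+166400^{-s})(1+8^{-s})^2=\Phi_3(H),
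\]
which gives (a). The three factors of $G$ have elementary abelian Sylow
$3$-subgroups, and (b) follows. A Sylow $3$-subgroup of $H$ contains one of
$T$, which is nonabelian, and this proves (c).
\end{proof}

\begin{remark}
Multiplying $G$ and $H$ by the same abelian $\pi$-group, we obtain
counterexamples whose Hall subgroups involve any finitely many further primes
of $\pi$. Direct powers show that $H$ may have arbitrarily many composition
factors isomorphic to $\Tits$.
\end{remark}

The use of an insoluble group in Corollary~\ref{cor:partner} cannot be
avoided.

\begin{proposition}
No soluble group $X$ satisfies $\Phi_3(X)=\Phi_3(T)$.
\end{proposition}

\begin{proof}
Suppose that $X$ does. Let $P$ be a Sylow $3$-subgroup of $X$, let
$1\ne x\in P$, and put $K=O_{3'}(X)$. A minimal normal subgroup of $X/K$ is an
elementary abelian $3$-group. It contains every $3$-element of $X/K$, since
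the nontrivial ones are all conjugate. Hence $P$ is elementary abelian, say of
order $3^k$, and the class of $xK$ has size $3^k-1$. By coprime action,
\begin{equation}\label{eq:chief}
166400=(3^k-1)\,|K:C_K(x)|=(3^k-1)\prod_W|[W,x]|,
\end{equation}
where $W$ runs over the factors below $K$ in a chief series of $X$ through $K$.

The Brauer character of each $W$ is constant on $P\setminus\{1\}$, so the
nontrivial linear characters of $P$ all occur in it with the same
multiplicity. Exactly $2\cdot3^{k-1}$ of them are nontrivial on $x$.
Consequently the product in \eqref{eq:chief} is a $(2\cdot3^{k-1})$-th power.

By Frobenius' theorem, $3^k$ divides the number of $3$-elements of $X$, which
is $166401=3^3\cdot6163$. Thus $k\le3$. For $k=1$ and $k=2$ the number
$166400/(3^k-1)$ is divisible by $13$ exactly once, so it is not a square. For
$k=3$ it equals $6400$, which is not an $18$-th power. This is a contradiction.
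\end{proof}

\section{Some examples concerning solubility}\label{sec:examples}

We now consider the class sizes of all elements. Piwek \cite{Pi} proved that
there are a soluble group and an insoluble group having the same number of
elements of each order. We combine this with the classical description of
conjugacy in a wreath product by cycle products (see \cite[Chapter 4]{JK}).

\begin{theorem}\label{thm:approx}
For every $\varepsilon>0$ there are a soluble group $G$, an insoluble group $H$
and a bijection $\theta\colon G\to H$ which preserves element orders and
satisfies $|g^G|=|\theta(g)^H|$ for all but at most $\varepsilon|G|$ elements
$g\in G$.
\end{theorem}

\begin{proof}
Let $B$ be any group of order $n$, and let $A=\Z/m\Z$. Let $B$ act on the group
$V=A^B$ of functions $B\to A$ by $(bf)(x)=f(b^{-1}x)$, and set $X=V\rtimes B$.

Fix $b\in B$ of order $d$, and let $\Omega_b$ be the set of the $n/d$ cosets
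$\langle b\rangle x$. For $f\in V$, define $\bar f\colon\Omega_b\to A$ by
summing $f$ over each coset. The map $f\mapsto\bar f$ is onto $A^{\Omega_b}$,
commutes with $C_B(b)$, and has kernel $[V,b]$. Moreover $(f,b)^d$ is the
element of $V$ whose value at $x$ is $\bar f(\langle b\rangle x)$, so that
\begin{equation}\label{eq:order}
o\big((f,b)\big)=d\cdot o(\bar f).
\end{equation}
Call $(f,b)$ \emph{regular} if the stabilizer of $\bar f$ in $C_B(b)$ is
$\langle b\rangle$. For a regular element, Proposition~\ref{prop:split} gives
\begin{equation}\label{eq:regular}
|(f,b)^X|=\frac nd\,m^{\,n-n/d}.
\end{equation}
An element $c\in C_B(b)\setminus\langle b\rangle$ moves the coset
$\langle b\rangle$, and therefore fixes at most a proportion $1/m$ of the
functions $\Omega_b\to A$. It follows that at most a proportion $n/m$ of the
elements of $X$ fail to be regular.

By Piwek's theorem there are a soluble group $B_1$, an insoluble group $B_2$
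and a bijection $\beta\colon B_1\to B_2$ preserving element orders. Put
$n=|B_1|$, choose $m\ge2n/\varepsilon$, and let
\[
G=A^{B_1}\rtimes B_1,\qquad H=A^{B_2}\rtimes B_2.
\]
Then $G$ is soluble and $H$ is not. For each $b\in B_1$ choose a bijection
$\sigma_b\colon B_2\to B_1$ which maps each member of $\Omega_{\beta(b)}$ onto
a member of $\Omega_b$. This is possible because $o(b)=o(\beta(b))$. Define
\[
\theta(f,b)=\big(f\circ\sigma_b,\ \beta(b)\big).
\]
This is a bijection, and it preserves element orders by \eqref{eq:order}. By
\eqref{eq:regular}, the elements $g$ and $\theta(g)$ have the same class size
whenever both are regular. This fails for at most
$(2n/m)|G|\le\varepsilon|G|$ elements $g$.
\end{proof}

Theorem~\ref{thm:approx} does not give two groups with identical class sizes.
It shows that a criterion for solubility in terms of class sizes, if there is
one, must be sensitive to an arbitrarily small proportion of the elements.

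Some questions about $w^G_\pi$ also remain. By Theorem~\ref{thm:main} and the
results recalled in the Introduction, $p=5$ is now the only prime for which it
is undecided whether $\Phi_p(G)$ detects abelian Sylow $p$-subgroups. We do not
know whether the groups in \eqref{eq:list} other than $\Tits$ occur in a
counterexample. Nor do we know whether $w^G_\pi$ detects nilpotent Hall
$\pi$-subgroups, which is also asked in \cite{S}.

\end{document}
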